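# A short proof of the Hryniv–Menshikov theorems on microtubule growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hryniv and Menshikov proved that, in a Markov model of microtubule growth, the duration and displacement of a renewal cycle have finite exponential moments. We derive this theorem, for all rates and with explicit constants, from one elementary inequality. We also give short proofs of their two theorems on the phase diagram. The finite-strip criterion for growth follows from an exact formula for the velocity, and the lifetime criterion for shrinking follows from optional stopping. No coupling construction or large-deviation estimate is needed.

## 1. The model and the theorems

Fix $\lambda^+,\lambda^-,\mu>0$. A state is a string of monomers on the integer sites $\dots,x-1,x$. Each monomer is $\oplus$ or $\ominus$, and the number $N$ of $\oplus$ monomers is finite. The monomer at $x$ is the *tip*. We write a state as $(x,w)$, where the *head* $w$ is the word from the leftmost $\oplus$ to the tip. Thus $w=\varnothing$ exactly when $N=0$. There are three kinds of moves.

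* **Attachment.** A $\oplus$ is placed at $x+1$, at rate $\lambda^+$ if the tip is $\oplus$ and at rate $\lambda^-$ if it is $\ominus$.
* **Detachment.** A $\ominus$ tip is removed at rate $\mu$.
* **Hydrolysis.** Each $\oplus$ independently becomes $\ominus$ at rate $1$.

For an integer $m\ge0$, the *$m$-truncated process* has one more rule: a monomer becomes $\ominus$ as soon as there are $m+1$ monomers to its right. This is the "$m$-projected process" of [2]. We let $m=\infty$ denote the original process.

Call attachments and detachments *tip moves*, and let $J(t)$ be their number in $(0,t]$. Their total rate is at most
$$\Lambda=\max(\lambda^+,\ \lambda^-+\mu).$$
Since each monomer hydrolyses at most once, there is no explosion.

Unless stated otherwise, the process starts from $(0,\varnothing)$. Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the times of the jumps after which the head is empty. As in [2, §2.2], these include detachments from an empty head. The intervals $(\tau_{l-1},\tau_l]$ are called *cycles*. Put $\tau=\tau_1$ and $X=x_\tau$.

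The main theorem is the following. Its case $m=\infty$ contains Theorem 1.1 and Corollary 1.2 of [2].

**Theorem 1.** *Let $0\le m\le\infty$ and*
$$\varepsilon=\min\Big\{\frac{e^{-\Lambda}}{3(\Lambda+1)},\ \frac{\lambda^-+\mu}{2}\Big\}.$$
*The vectors $(x_{\tau_l}-x_{\tau_{l-1}},\ \tau_l-\tau_{l-1})$, $l\ge1$, are independent copies of $(X,\tau)$, and*
$$\mathsf E\big[(1+\varepsilon)^{|X|}e^{\varepsilon\tau}\big]\le \mathsf E\big[(1+\varepsilon)^{J(\tau)}e^{\varepsilon\tau}\big]\le 6e^{\Lambda}.\tag{1}$$
*Consequently, the random walk $(x_{\tau_l})$ satisfies the strong law of large numbers, the central limit theorem and the large deviation principle. Moreover, almost surely,*
$$\lim_{t\to\infty}\frac{x_t}{t}=v_m:=\frac{\mathsf EX}{\mathsf E\tau}.$$

Write $v=v_\infty$. In [2] the process is called transient towards $\pm\infty$ if $x_{\tau_l}\to\pm\infty$. This is equivalent to $\pm v_m>0$, by the strong law and the Chung–Fuchs theorem that a mean-zero random walk on $\mathbb Z$ is recurrent. So the phase diagram is given by the sign of the velocity.

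For the original process started from $(1,\oplus)$, define
$$T=\inf\{t:x_t=0\}\in(0,\infty],\qquad H=\sup_{t<T}x_t .$$
Thus $T$ is the lifetime of a newly attached monomer. With $e^{-\infty}=0$, put
$$q_m=\mathsf E\big[e^{-T}\,\mathbf 1_{\{H\le m\}}\big],\qquad\text{so that}\quad q_\infty=\mathsf Ee^{-T}.$$

**Theorem 2.** *For $0\le m\le\infty$,*
$$v_m=p_m\lambda^++(1-p_m)(\lambda^--\mu),\qquad p_m=\frac{\lambda^-}{1+\lambda^--\lambda^+q_m}\in(0,1).\tag{2}$$
*In particular:*

*(a) If $\lambda^-\ge\mu+\lambda^+$, then $v>0$.*

*(b) If $\lambda^-<\mu+\lambda^+$, then $v_m$ increases strictly to $v$. Hence $v>0$ if and only if $v_m>0$ for some finite $m$.*

**Theorem 3.** *The following are equivalent: (i) $v<0$; (ii) $\mathsf Ee^{sT}<\infty$ for some $s>0$; (iii) $\mathsf ET<\infty$.*

Parts (a) and (b) of Theorem 2 contain Theorem 1.3 of [2]. Theorem 3 is Theorem 1.4 of [2].

## 2. Earlier work and what is new

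The model is due to Antal, Krapivsky, Redner, Mailman and Chakraborty [1], who analysed several limiting cases. The results for general rates are due to Hryniv and Menshikov [2]. Analyticity and monotonicity properties of the velocity were later studied in [3, 4].

**The main theorem.** The proof in [2] constructs a coupling of $N_t$ with an $M/M/\infty$ queue. An appendix then bounds the busy period of that queue. It treats a finite chain and a random walk with negative drift separately, compares the queue with the walk, and sums over excursions between the two regions.

There are two standard ways to shorten this.

* One can replace the appendix by the known transforms of $M/M/\infty$ excursions [5, 6]. This keeps the coupling and moves the remaining work into the cited formulas.
* One can use a Foster–Lyapunov criterion [7, Ch. 15] with a test function such as $2^N$. In general this gives negative drift only outside a set $\{N\le n_0\}$, which contains infinitely many heads. Further arguments are then needed to reach $N=0$ and to control the displacement.

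Our proof also uses the Foster–Lyapunov idea, but with a test function that works at every $N\ge1$ and controls time and displacement together. The bound (1) then follows by induction on the number of jumps. The test function comes from the classical first-passage recursion for birth-and-death chains: the number $d_n$ below is the mean number of departures while an $M/M/\infty$ queue passes from $n$ to $n-1$. The proof does not use this interpretation.

**The phase diagram.** In [2], the finite-strip criterion requires a second coupling, an argument for strict monotonicity, and a large-deviation argument for convergence. Formula (2) replaces all three. It rests on weighting the return of a monomer to the tip by its probability of escaping hydrolysis. That device appears in the numerical method of Vavylonis, Yang and O'Shaughnessy for actin [8], and in the derivation of a functional equation for $\mathsf Ee^{-sT}$ in [2, §4.1]. For Theorem 3, Wald's exponential supermartingale replaces the large-deviation estimates of [2, §4.2]. The short implication (iii)$\Rightarrow$(i) is essentially the one given there.

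The contribution of this paper is therefore the simpler proofs, the explicit bound (1) uniform in $m$, and formula (2). The last two are not in [2], and I have not seen them elsewhere, although I did not have access to the full texts of [3, 4]. No result of [1]–[8] is used below.

## 3. Proof of Theorem 1

**The inequality.** Put $F(0)=1$ and, for $n\ge1$,
$$d_n=1+\frac{\Lambda}{n}+\frac{\Lambda^2}{n(n+1)}+\frac{\Lambda^3}{n(n+1)(n+2)}+\cdots,\qquad F(n)=1+d_1+\dots+d_n .$$
Comparing terms gives $nd_n=n+\Lambda d_{n+1}$ and $1\le d_n\le e^\Lambda$. In particular, $F$ is increasing and $F(n+1)\le 3ne^\Lambda$ for $n\ge1$. Hence, for $n\ge1$ and $0\le r\le\Lambda$,
$$
\begin{aligned}
&r(1+\varepsilon)F(n+1)+nF(n-1)-(r+n-\varepsilon)F(n)\\
&\qquad=(rd_{n+1}-nd_n)+\varepsilon\big(rF(n+1)+F(n)\big)\\
&\qquad\le -n+3\varepsilon(\Lambda+1)e^\Lambda n\ \le\ 0.
\end{aligned}\tag{3}
$$

**The induction.** Let $Z_t=(1+\varepsilon)^{J(t)}e^{\varepsilon t}$ and $\sigma=\inf\{t\ge0:N_t=0\}$. Let $t_k$ be the time of the $k$th jump, with $t_0=0$. We claim that, for every $k$ and every initial state $y$,
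$$\mathsf E_yZ_{\sigma\wedge t_k}\le F(N(y)).$$
If $k=0$ or $N(y)=0$, the left side equals $1$ and the claim holds.

Assume the claim for $k$, and let $N(y)=n\ge1$. Tip moves from $y$ have some total rate $r\le\Lambda$ and lead to states with $N\le n+1$. Hydrolyses have total rate $n$ and lead to states with $N=n-1$. The time $t_1$ is independent of the move, and $\mathsf E_ye^{\varepsilon t_1}=(r+n)/(r+n-\varepsilon)$, since $\varepsilon<1$. By the Markov property and (3),
$$\mathsf E_yZ_{\sigma\wedge t_{k+1}}\le\frac{r(1+\varepsilon)F(n+1)+nF(n-1)}{r+n-\varepsilon}\le F(n).$$
This proves the claim. Since $t_k\to\infty$, monotone convergence shows that $\sigma<\infty$ almost surely and $\mathsf E_yZ_\sigma\le F(N(y))$.

From $(0,\varnothing)$, the first jump is a tip move. It occurs at rate $\lambda^-+\mu\ge2\varepsilon$ and leaves $N\le1$. Therefore
$$\mathsf EZ_\tau\le2(1+\varepsilon)F(1)\le 2\cdot\tfrac43\cdot2e^\Lambda\le6e^\Lambda .$$
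As $|X|\le J(\tau)$, this proves (1).

**The consequences.** All states with empty head are translates of one another. By the strong Markov property, the cycles are therefore independent and identically distributed up to translation. Given (1), the classical strong law, central limit theorem and Cramér theorem apply to $(x_{\tau_l})$.

Finally, $\tau_l/l\to\mathsf E\tau\in(0,\infty)$ and $x_{\tau_l}/l\to\mathsf EX$ almost surely. For $\tau_l\le t<\tau_{l+1}$ we have
$$|x_t-x_{\tau_l}|\le J(\tau_{l+1})-J(\tau_l).$$
The variables on the right are i.i.d. and integrable, so they are $o(l)$ almost surely. Hence $x_t/t\to\mathsf EX/\mathsf E\tau$. ∎

## 4. Proof of Theorem 2

Fix $m$. Let $A$ and $B$ be the mean times in the first cycle during which the tip is $\oplus$ and $\ominus$, respectively. Both are positive, and $A+B=\mathsf E\tau<\infty$ by Theorem 1.

The mean number of moves of a given kind in the cycle equals the mean integral of their rate over the cycle. Indeed, in a state with total rate $R$, a move of rate $c$ ends the holding period with probability $c/R$. This is $c$ times the mean length of the period, and we sum over the periods that begin before $\tau$. In particular,
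$$\mathsf EX=\lambda^+A+(\lambda^--\mu)B.$$
To prove (2), it remains to show that $A/(A+B)=p_m$.

**Counting changes of the tip.** The tip is $\ominus$ at times $0$ and $\tau$. So during the cycle it changes from $\oplus$ to $\ominus$ exactly as often as from $\ominus$ to $\oplus$. A change of the first kind is a hydrolysis of the tip. A change of the second kind is either an attachment to a $\ominus$ tip or a detachment that uncovers a $\oplus$. Taking means,
$$A=\lambda^-B+U,\tag{4}$$
where $U$ is the mean number of detachments in the cycle that uncover a $\oplus$.

Call an attachment to a $\oplus$ tip *good* if the new monomer eventually detaches and the monomer it covered is then still $\oplus$. Since a $\ominus$ never becomes $\oplus$, good attachments correspond one-to-one to detachments that uncover a $\oplus$. The two moves of such a pair lie in the same cycle, because $N\ge1$ between them.

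Given the history up to an attachment to a $\oplus$ tip, this attachment is good with probability $q_m$. To see this, consider the monomers to the right of the covered one. As long as their number lies between $1$ and $m$, they evolve like the monomers at positive sites in the original process started from $(1,\oplus)$. They do so independently of the covered monomer's remaining hydrolysis time $\eta$, which is exponential with rate $1$. If their number exceeds $m$, truncation makes the covered monomer $\ominus$. So the probability in question is
$$\mathsf P(H\le m,\ T<\eta)=q_m .$$

The mean number of attachments to a $\oplus$ tip in the cycle is $\lambda^+A$. Apply the strong Markov property at the $k$th such attachment, on the event that it precedes $\tau$, and sum over $k$. This gives $U=q_m\lambda^+A$. Now (4) reads
$$(1-\lambda^+q_m)A=\lambda^-B .$$
Hence $A/(A+B)=p_m$, which proves (2).

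**Parts (a) and (b).** If $\lambda^--\mu\ge\lambda^+$, then (2) gives $v_m\ge\lambda^+>0$ for every $m\le\infty$. This proves (a).

Since $H<\infty$ on $\{T<\infty\}$, monotone convergence gives $q_m\uparrow q_\infty$. The increase is strict because $\mathsf P(T<\infty,\ H=m)>0$ for each $m\ge1$: attach $m-1$ monomers, hydrolyse all $m$, and detach them. So $p_m$ increases strictly to $p_\infty$. If $\lambda^+>\lambda^--\mu$, then by (2), $v_m$ increases strictly to $v$. This proves (b). ∎

**Remark.** The ratio $p_m=A/(A+B)$ is the stationary probability that the tip is $\oplus$, so we have also proved Lemma 3.2 of [2]. Formula (2) gives an exact equation for the phase boundary:
$$v=0\iff \mu=\lambda^-+\frac{\lambda^-\lambda^+}{1-\lambda^+\,\mathsf Ee^{-T}} .$$
The equation is implicit, since the law of $T$ depends on the rates. Replacing $\mathsf Ee^{-T}$ by $q_0=0$ gives the small-rate approximation $\mu=\lambda^-(1+\lambda^+)$ discussed in [1, 2].

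## 5. Proof of Theorem 3

Here $m=\infty$. For the process started from $(0,\varnothing)$, let $S_k$ be the first time the tip reaches $-k$, and put $S=S_1$. At time $S_k$ only monomers of the initial string remain, so the head is empty. Thus each finite $S_k$ is one of the times $\tau_l$.

**(i)$\Rightarrow$(ii).** We have $\mathsf EX<0$. By (1), $\mathsf Ee^{aX}<1$ for some $a\in(0,\log(1+\varepsilon))$. By (1) and dominated convergence, $\mathsf Ee^{aX+s\tau}\le1$ for some $s>0$. Hence
$$\exp(ax_{\tau_l}+s\tau_l),\qquad l\ge0,$$
is a positive supermartingale starting at $1$. Since $x_t\to-\infty$, the time $S$ is finite. Stopping at the first $l$ with $x_{\tau_l}=-1$ and using Fatou's lemma gives $\mathsf Ee^{sS}\le e^a$.

With probability $\lambda^-/(\lambda^-+\mu)$, the first jump leads to $(1,\oplus)$. From there the tip must visit $0$ before $-1$. Therefore
$$\frac{\lambda^-}{\lambda^-+\mu}\,\mathsf Ee^{sT}\le\mathsf Ee^{sS}<\infty .$$

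**(ii)$\Rightarrow$(iii).** This is immediate.

**(iii)$\Rightarrow$(i).** Start from $(1,\oplus)$. Just before time $T$, the monomer at site $1$ is a $\ominus$ tip, so the head is empty. Hence the first time $\sigma$ with an empty head satisfies $\sigma<T$ and $x_\sigma\ge1$. The tip must then reach $x_\sigma-1$ no later than $T$. By the strong Markov property at $\sigma$, we get $\mathsf ES\le\mathsf ET<\infty$.

Now start from $(0,\varnothing)$. By the strong Markov property, $S_k$ is a sum of $k$ independent copies of $S$. Theorem 1 and the strong law give
$$v=\lim_{k\to\infty}\frac{x_{S_k}}{S_k}=\lim_{k\to\infty}\frac{-k}{S_k}=-\frac1{\mathsf ES}<0 .\qquad ∎$$

## References

1. T. Antal, P. L. Krapivsky, S. Redner, M. Mailman and B. Chakraborty, *Dynamics of an idealized model of microtubule growth and catastrophe*, Phys. Rev. E 76 (2007), 041907. arXiv:q-bio/0703001.
2. O. Hryniv and M. Menshikov, *Long-time behaviour in a model of microtubule growth*, Adv. Appl. Probab. 42 (2010), 268–291. arXiv:1001.5469. Our numbering follows the arXiv version.
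3. O. Hryniv, *Regular phase in a model of microtubule growth*, Markov Process. Related Fields 18 (2012), 177–200.
4. O. Hryniv and A. Martínez Esteban, *Stochastic model of microtubule dynamics*, J. Stat. Phys. 169 (2017), 203–222.
5. F. Guillemin and A. Simonian, *Transient characteristics of an M/M/∞ system*, Adv. Appl. Probab. 27 (1995), 862–888.
6. J. Preater, *M/M/∞ transience revisited*, J. Appl. Probab. 34 (1997), 1061–1067.
7. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
8. D. Vavylonis, Q. Yang and B. O'Shaughnessy, *Actin polymerization kinetics, cap structure, and fluctuations*, Proc. Natl. Acad. Sci. USA 102 (2005), 8543–8548. arXiv:q-bio/0404004.
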